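# Independent neurons with arbitrary tuning: the least redundancy imposed by a finite set of stimuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how fast the mutual information $I(N)$ between $p$ equiprobable stimuli and $N$ randomly sampled independent neurons can grow, given only the mean single-neuron information $I(1)=\ln Q$. Tuning and noise are arbitrary. For two neurons we derive a lower bound on the redundancy that is met exactly by symmetric block designs. For $N$ neurons, the least possible redundancy is of order $Q^N/p$ until $Q^N$ reaches $p$. In large populations its prefactor is asymptotically at least $(Q\ln Q-Q+1)/(Q-1)^2$, and finite projective geometries attain this value. Once $Q^N$ exceeds $p$, the missing information is at least of order $(p/Q^N)^{1+\varepsilon}$ for large $p$, and the exponent is optimal. The unavoidable ceiling effect therefore scales as $1/p$, whereas the random overlap model gives $1/\ln p$.

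## 1. Redundancy and the size of the stimulus set

The information that a group of neurons carries about a stimulus typically grows in proportion to the size of the group, and then levels off. Part of this levelling off is due to the experiment, because $p$ equiprobable stimuli can supply no more than $H=\ln p$ nats. To interpret a measured curve, one needs to know how much redundancy this ceiling produces by itself.

Let $S$ be uniform on $\{1,\dots,p\}$. Neurons are drawn independently from a pool, and respond independently given $S$. The observation $Y_i$ consists of the identity of the $i$th neuron together with its response. Given $S=s$, the $Y_i$ are thus independent with a common law $P_s$. We call $(P_1,\dots,P_p)$ a *population*, and place no restriction on it. The information, averaged over the selection of neurons, and the redundancy are

$$I(N)=I(S;Y_1,\dots,Y_N),\qquad R(N)=NI(1)-I(N).$$

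We write $I_1=I(1)$ and $Q=e^{I_1}$. With $P=p^{-1}\sum_sP_s$ and $f_s=dP_s/dP$, we have

$$R(N)=\mathbb E\ln k_N,\qquad k_N=\frac1p\sum_s\prod_{i=1}^Nf_s(Y_i). \tag{1}$$

Here $k_N$ is the density of the joint law of the observations with respect to $P^{\otimes N}$.

Gawne and Richmond (1993) supposed that any two neurons share a fixed fraction $y=R(2)/I_1$ of their information. Rolls *et al* (1997) set $y=I_1/H$, which gives

$$I(N)=H\left[1-(1-I_1/H)^N\right]. \tag{2}$$

Samengo (2001) derived (2) by letting each neuron cover a random portion of the available information, and proposed $y=I_1/H$ as the redundancy attributable to the ceiling. That derivation does not involve response probabilities, so it leaves open which curves are actually possible.

Other work has started from the response probabilities. Samengo and Treves (2001) calculated $I(N)$ for particular random tunings, and found a quadratic correction of order $1/p$ for very noisy Gaussian units. Kang and Sompolinsky (2001) related the saturation rate to the smallest Chernoff distance between stimuli. Li *et al* (2026) calculated this rate for randomly tuned binary cells and observed exponential saturation in large recordings. The general bounds of Haussler and Opper (1997) and of Polyanskiy and Wu (2017) require, respectively, the distances between the $P_s$ and a contraction coefficient. Neither is determined by $I_1$. Sharp bounds in terms of $I_1$ are known for two stimuli and symmetric noise, where (2) is exactly the largest possible curve (Land *et al* 2005, Sutskover *et al* 2005).

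Two problems in coding theory are also close. Equation (1) is a soft covering divergence (Han and Verdú 1993), which has been evaluated precisely for random codebooks (Yassaee 2019). For sampled coordinates of a *linear* code, projective geometries have recently been shown to minimize the mean time to recover the message (Gross *et al* 2026, Kong *et al* 2026).

Here we bound the gap between $I(N)$ and the obvious limit $\min(NI_1,H)$ over all populations. We show that the curve

$$-\ln\left(Q^{-N}+p^{-1}\right) \tag{3}$$

can always be reached. Before the knee at $N=H/I_1$, no population reduces its gap by more than a constant factor. After the knee, no population improves on its exponential rate when $p$ is large.

Section 2 treats a pair of neurons. Section 3 extends the bound to the whole rising part of the curve, and section 4 deals with saturation. Section 5 constructs populations that reach the bounds, and section 6 discusses the consequences for recordings.

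## 2. The redundancy of a pair of neurons

Define

$$\psi(u)=u\ln u-u+1,\qquad \kappa(u)=\frac{\psi(1+u)}{u^2}=\int_0^1\frac{1-t}{1+tu}\,dt,\qquad w(u)=\sqrt{\kappa(u)}.$$

The function $\kappa$ is strictly decreasing on $[-1,\infty)$, with $\kappa(-1)=1$ and $\kappa(0)=1/2$. The product $u\kappa(u)$ is increasing.

Our basic tool is an entropic version of the Gram matrix argument of Welch (1974). A prime denotes evaluation at an independent copy $Y'$ of $Y$.

**Lemma 1.** *Let $a(Y)$ and $b(Y)$ be bounded random vectors such that $K=a\cdot a'+b\cdot b'\ge-1$. Put $X=|a|^2$. Then*

$$\mathbb E\,\psi(1+K)\ \ge\ \sum_{i,j}\big(\mathbb E[w(X)\,a_ia_j]\big)^2 .$$

*Proof.* For every real $U$ we have $\psi(1+K)\ge KU-U^2g(U)$, where $g(U)=(e^U-1-U)/U^2$. The function $g$ is increasing and has positive Taylor coefficients.

Put $l=\ln(1+X)$ and $v=\sqrt{l/X}$, with $v=1$ if $X=0$. Choose $U=vv'\,a\cdot a'$, so that $U\le\sqrt{ll'}$. By the Cauchy–Schwarz inequality applied to the Taylor series,

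$$g(U)\le g(\sqrt{ll'})\le\sqrt{g(l)g(l')}.$$

Moreover, $\mathbb E[(b\cdot b')U]=\sum_{i,j}(\mathbb E[vb_ia_j])^2\ge0$. With $z=v^2g(l)$, it follows that

$$\mathbb E\,\psi(1+K)\ge\mathbb E\big[(a\cdot a')^2\,vv'\,(1-\sqrt{zz'})\big].$$

Direct substitution gives $v^2(1-z)=\kappa(X)$, so $0<z<1$. Since $1-\sqrt{zz'}\ge\sqrt{(1-z)(1-z')}$, the right side is at least $\mathbb E[w(X)w(X')(a\cdot a')^2]$. This is the stated sum. ∎

A *symmetric design* on $p$ points is a family of $p$ blocks of size $\ell$, such that every point lies in $\ell$ blocks and any two blocks share $\ell(\ell-1)/(p-1)$ points. These are the extremal configurations in the inequality of Fisher (1940).

**Theorem 1.** *Every population with $1<Q<p$ satisfies*

$$R(2)\ \ge\ \frac Qp\ln Q+\Big(1-\frac Qp\Big)\ln\frac{p-Q}{p-1}\ \ge\ \frac{\psi(Q)}p. \tag{4}$$

*The first inequality is an equality if and only if the posterior given one observation is uniform on a block of a symmetric design with $\ell=p/Q$, each block occurring with probability $1/p$.*

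*Proof.* In this proof $Y$ and $Y'$ are independent with law $P$. Let $k=p^{-1}\sum_sf_sf_s'$ and $k_0=(p-Q)/(p-1)$. Since $\mathbb Ek=1$,

$$R(2)=\mathbb E\,\psi(k)=\ln k_0+1-k_0+k_0\,\mathbb E\,\psi(k/k_0). \tag{5}$$

Define $a_s=(f_s-1+\sqrt{1-k_0})/\sqrt{pk_0}$. Because $p^{-1}\sum_sf_s=1$, we have $a\cdot a'=k/k_0-1$. Also $X=Q_Y/k_0-1$, where $Q_Y=p^{-1}\sum_sf_s^2$. We apply Lemma 1 with $b=0$, keep the $p$ diagonal terms, and use Cauchy–Schwarz:

$$\mathbb E\,\psi(k/k_0)\ge\frac1p\big(\mathbb E[w(X)X]\big)^2=\frac1p\Big(\mathbb E\sqrt{\psi(Q_Y/k_0)}\Big)^2 .$$

Jensen's inequality gives $\ln Q_Y\ge p^{-1}\sum_sf_s\ln f_s$, and the right side has mean $\ln Q$. The function

$$\sqrt{\psi(e^t)}=t\Big(\int_0^1ue^{ut}\,du\Big)^{1/2}$$

is increasing and strictly convex for $t\ge0$, since its second factor is increasing and log-convex. Hence $\mathbb E\,\psi(k/k_0)\ge\psi(Q/k_0)/p$. Inserting this in (5) gives the first inequality in (4). Its right side equals $[\psi(Q)+(p-1)\psi(k_0)]/p$, which gives the second.

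Suppose that equality holds. The two Jensen steps force $f_s\in\{0,Q\}$ almost surely, so each observation specifies a block of $\ell=p/Q$ stimuli and $X$ is constant. Lemma 1 then reduces to $\kappa(u)u^2\ge\kappa(X)u^2$ for $u=a\cdot a'$, with equality only at $u=0$ and $u=X$. Thus $k=Q$ for identical blocks and $k=k_0$ for distinct ones.

The mean of $k$ over $Y'$ is one, so each block has probability $1/p$. The value $k_0$ corresponds to an intersection of size $\ell(\ell-1)/(p-1)$. Finally, $\mathbb Ef_s=1$ places each stimulus in $\ell$ blocks. Conversely, a symmetric design gives this two-valued $k$, and hence equality. ∎

## 3. Allowing for many neurons

In this section and the next, $I_1$ lies in a fixed interval $[I_-,I_+]$ with $0<I_-\le I_+<\infty$. Constants may depend on this interval, but not on $p$, $N$ or the population.

**Theorem 2.** *(a) For every $\varepsilon>0$ there is an $n_0$ such that, whenever $N\ge n_0$ and $H-NI_1\ge n_0$,*

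$$R(N)\ \ge\ (1-\varepsilon)\,\frac{Q\ln Q-Q+1}{(Q-1)^2}\,\frac{Q^N}{p}. \tag{6}$$

*(b) There is a $c>0$ such that $R(N)\ge cQ^N/p$ whenever $2\le N\le H/I_1$.*

Let $Z=(Y_1,\dots,Y_n)$. By the chain rule, the first and second differences of $R$ are

$$\delta_n=R(n+1)-R(n)=I(Y_{n+1};Z),\qquad J_n=\delta_{n+1}-\delta_n=I(Y_{n+1};Y_{n+2}\mid Z).$$

Both are nonnegative, and

$$R(N)=\sum_{j=2}^N(j-1)J_{N-j}. \tag{7}$$

Thus $J_n$ is the redundancy of a pair after $n$ neurons have been observed. If these left $p/Q^n$ equally likely stimuli, Theorem 1 would suggest $J_n\gtrsim\psi(Q)Q^n/p$. With noise, the remaining stimuli are not equally likely. The next result shows that the estimate holds nevertheless.

**Proposition.** *Fix $\Lambda>0$ and put $x=H-nI_1$. Uniformly over populations with $R(n+2)\le\Lambda e^{-x}$,*

$$J_n\ge(1-o(1))\,\psi(Q)\,e^{-x}\qquad\text{as }\min(n,x)\to\infty .$$

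*Proof.* We use $C$ for constants that depend only on $I_\pm$ and $\Lambda$. Since $R(n+2)=R(n)+2\delta_n+J_n$, each of $R(n)$, $\delta_n$ and $J_n$ is at most $\Lambda e^{-x}$.

Let $r=(r_s)$ be the posterior given $Z$, and let $P_r=\sum_sr_sP_s$. For $r_s>0$, put $\phi_s=dP_s/dP_r-1$. We write $\mathbb E_r$ for the average over independent $Y,Y'$ with law $P_r$, and $\mathbb E$ for the average over the whole experiment. Then $J_n=\mathbb EJ(r)$, where

$$J(r)=\mathbb E_r\psi(1+K),\qquad K=\sum_sr_s\phi_s\phi_s' .$$

Take any set $A$ of stimuli and weights $\beta_s\ge0$. Apply Lemma 1 with $a=(\sqrt{r_s}\,\phi_s)_{s\in A}$, and with $b$ formed by the remaining coordinates. Keeping the diagonal terms and using Cauchy–Schwarz gives

$$\Big(J(r)\sum_{s\in A}\beta_s^2\Big)^{1/2}\ \ge\ \mathbb E_r\Big[w(X)\sum_{s\in A}r_s\beta_s\phi_s^2\Big],\qquad X=\sum_{s\in A}r_s\phi_s^2. \tag{8}$$

We also need the following variables:

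$$\xi_i=\ln f_S(Y_i),\qquad T=\sum_{i=1}^n\xi_i,\qquad \rho=\frac{k_{n+1}}{k_n},\qquad W=\ln r_S+x=T-nI_1-\ln k_n .$$

Note that $W\le x$ and $\mathbb EW=-R(n)$.

If a law has density $k$ and divergence $D$ with respect to another, its mean of $|\ln k|$ is at most $D+\sqrt{2D}$. This follows from $k\ln(1/k)\le1-k$ and Pinsker's inequality. Since $\mathbb E\ln k_n=R(n)$ and $\mathbb E\ln\rho=\delta_n$,

$$\mathbb E|\ln k_n|+\mathbb E|\ln\rho|\le Ce^{-x/2}. \tag{9}$$

*Step 1: large posterior probabilities are rare.* We show that

$$\Pr(W\ge t)\le Ce^{-t/4}\qquad(t\ge0). \tag{10}$$

It suffices to consider $t\le x$. Write $D_s=D(P_s\|P)$ and $D_s(r)=D(P_s\|P_r)=\mathbb E_r\psi(1+\phi_s)$. Their difference is the mean of $\ln\rho$ under $Y_{n+1}\sim P_s$. By (9), $\mathbb E|D_S-D_S(r)|\le Ce^{-x/2}$.

For each response and each set $A$,

$$\sum_{s\in A}r_s\psi(1+\phi_s)\le\min\{X,\ 1+\ln(3+2X)\}\le C\,w(X)X .$$

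The bound by $X$ follows from $\kappa\le1$. For the logarithmic bound, use $\psi(u)\le1+u\ln(1+u)$ and apply Jensen's inequality with the weights $r_s(1+\phi_s)$, whose sum is at most one. The last inequality follows by comparing the two sides at zero and at infinity.

In (8), take $\beta_s=1$ and $A=\{s:r_s\ge e^{t-x}\}$, which has at most $e^{x-t}$ elements. Averaging over $Z$ gives

$$\mathbb E\big[D_S(r)\,\mathbf 1_{W\ge t}\big]\le Ce^{(x-t)/2}\sqrt{J_n}\le Ce^{-t/2}.$$

Put $\eta=e^{-t/4}$. If $W\ge t$, at least one of the following events occurs:

1. $W\ge t$ and $D_S(r)\ge\eta$;
2. $|D_S-D_S(r)|>\eta$;
3. $k_n<1/2$;
4. $D_S<2\eta$ and $T\ge nI_1-\ln2$.

Each of the first three has probability at most $C\eta$, by Markov's inequality. For the fourth, the inequality $\psi(u)\ge\max\{0,u(\ln u-1)\}$, applied to $u=\prod_{i\le n}f_s(Y_i)$ under $P^{\otimes n}$, yields

$$(\tau-1)\Pr(T\ge\tau\mid S=s)\le nD_s\qquad(\tau>1).$$

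So the fourth event also has probability at most $C\eta$ for large $n$. This proves (10).

*Step 2: the information in a response is nearly constant.* From (10) and $\mathbb EW=-R(n)$ we get $\mathbb E|W|\le C$. By (9), $\mathbb E|T-nI_1|\le C$. Conditioning on $S$ then gives $\mathbb E|D_S-I_1|\le C/n$.

Let $\tilde\xi_i$ be independent copies of the $\xi_i$ given $S$. The differences $\xi_i-\tilde\xi_i$ are conditionally independent and symmetric. Khintchine's inequality states that $\mathbb E|\sum_i\pm z_i|\ge(\sum_iz_i^2/3)^{1/2}$ for independent random signs. It implies

$$2\,\mathbb E|T-nI_1|\ge\mathbb E\Big|\sum_i(\xi_i-\tilde\xi_i)\Big|\ge\sqrt{n/3}\;\mathbb E|\xi_1-\tilde\xi_1|\ge\sqrt{n/3}\;\mathbb E|\xi_1-D_S| .$$

Hence $\mathbb E|\xi_1-I_1|\le C/\sqrt n$.

Put $u_s=1+\phi_s$ and $\zeta(r)=\sum_sr_s\mathbb E_r[u_s(Q-u_s)_+]$. Since $(Q-u)_+\le Q|\ln Q-\ln u|$,

$$\mathbb E\,\zeta(r)\le Q\,\mathbb E|I_1-\xi_{n+1}+\ln\rho|\longrightarrow0. \tag{11}$$

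*Step 3: a lower bound on weighted squares.* For every response,

$$\phi_s^2\ge(Q-1)+(Q-2)\phi_s-u_s(Q-u_s)_+ .$$

Let $0\le\mu_s\le M$, and let $\sigma$ be the sign of $\sum_sr_s\mu_s\phi_s$. The Cauchy–Schwarz and Pinsker inequalities give

$$\mathbb E_r\Big|\sum_sr_s\mu_s\phi_s\Big|\le M\Big(\sum_sr_s(\mathbb E_r\sigma\phi_s)^2\Big)^{1/2}=M\big(\mathbb E_r\sigma\sigma'K\big)^{1/2}\le M\,(2J(r))^{1/4}.$$

Consequently

$$\sum_sr_s\mu_s\phi_s^2\ge(Q-1)\sum_sr_s\mu_s-e_\mu, \tag{12}$$

where the error $e_\mu\ge0$ satisfies $\mathbb E_re_\mu\le M\theta$, with

$$\theta=|Q-2|\,(2J(r))^{1/4}+\zeta(r).$$

By (11) and $J_n\to0$, we have $\mathbb E\theta\to0$.

*Step 4: the choice of weights.* Fix $B\ge1$ and define

$$W_s=\min(\ln r_s+x,\,B),\qquad V=\sum_sr_sW_s\le B .$$

Consider a value of $Z$ for which $V\ge-1$. Set $c_s=e^{W_s-V}$ and $M=e^{B+1}$. Then

$$\sum_sr_s\ln c_s=0,\qquad c_s\le M,\qquad c_s\le r_se^{x-V}.$$

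Choose $A=\{s:c_s\ge1/e\}$ and $\beta_s=\max(c_s,1/2)$, and put

$$m=\sum_{s\in A}r_s\beta_s,\qquad \nu=\sum_{s\in A}r_s\beta_s^2/c_s .$$

On $A$ we have $2\beta_s-\beta_s^2/c_s\ge1+\ln c_s$. For $c_s\ge1/2$ this reads $c_s\ge1+\ln c_s$. For $1/e\le c_s\le1/2$ it follows from $c_s\ln(1/c_s)\ge1/4$. Outside $A$, the quantity $1+\ln c_s$ is negative. Therefore $2m-\nu\ge1$. Since $\beta_s\ge c_s$, we also have $\nu\ge m$. In summary,

$$1\le m\le\nu\le2m-1,\qquad \sum_{s\in A}\beta_s^2\le e^{x-V}\nu. \tag{13}$$

Let $\Gamma=\sum_{s\in A}r_s\beta_s\phi_s^2$ and $X_0=Q-1$. We distinguish two kinds of response.

If $X\ge X_0$, use (12) with $\mu_s=(\beta_s-\tfrac12)\mathbf 1_{s\in A}$ to obtain

$$\Gamma+e_\mu\ge\tfrac12X+\tfrac12X_0(2m-1)\ge\sqrt{XX_0(2m-1)} .$$

In this case $w(X)\sqrt X\ge w(X_0)\sqrt{X_0}$.

If $X<X_0$, use (12) with $\tilde\mu_s=\beta_s\mathbf 1_{s\in A}$ to obtain $\Gamma+e_{\tilde\mu}\ge X_0m\ge X_0\sqrt{2m-1}$. In this case $w(X)\ge w(X_0)$.

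Now $w\le1$ and $w(X_0)X_0=\sqrt{\psi(Q)}$. In both cases, therefore,

$$w(X)\Gamma\ge\sqrt{\psi(Q)(2m-1)}-e_\mu-e_{\tilde\mu}.$$

Inserting this in (8) and using (13) gives

$$\sqrt{J(r)}\ge e^{(V-x)/2}\big(\sqrt{\psi(Q)}-2M\theta\big).$$

Because $e^V\ge1+V$ and $0\le1+V\le1+B$,

$$e^xJ(r)\ge(1+V)\,\psi(Q)-4(1+B)M\sqrt{\psi(Q)}\;\theta .$$

This inequality also holds when $V<-1$, since its right side is then negative. We may thus average it over all $Z$. By (10),

$$\mathbb EV=\mathbb E\min(W,B)\ge-R(n)-Ce^{-B/4}.$$

Letting first $\min(n,x)\to\infty$ and then $B\to\infty$ completes the proof. ∎

*Proof of Theorem 2.* For (a), we may assume $R(N)\le Q^N/p$, since otherwise (6) follows from $\kappa(Q-1)\le1/2$. Fix an integer $L$. The proposition applies to $n=N-j$ for $2\le j\le L$, with $\Lambda=e^{LI_+}$. Equation (7) gives

$$R(N)\ge(1-o(1))\,\psi(Q)\,\frac{Q^N}p\sum_{j=2}^L(j-1)Q^{-j}.$$

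As $L\to\infty$, the sum tends to $(Q-1)^{-2}$, uniformly on our interval. This proves (a).

For (b), take $n_0$ from (a) with $\varepsilon=1/2$, and let $j_0=\lceil n_0/I_-\rceil$. If $N-j_0\ge n_0$, apply (a) at $N-j_0$ and use $R(N)\ge R(N-j_0)$. Otherwise $N$ is bounded, and $R(N)\ge R(2)\ge\psi(Q)/p$ suffices. ∎

## 4. The approach to the ceiling

**Theorem 3.** *For every $\varepsilon>0$ there are $c>0$ and $p_0$ such that, for all $p\ge p_0$ and $N\ge H/I_1$,*

$$H-I(N)\ \ge\ c\,\big(p/Q^N\big)^{1+\varepsilon}. \tag{14}$$

We follow the strategy of the straight-line bound of Shannon *et al* (1967). The first neurons leave many candidate stimuli, and two of these are hard for the remaining neurons to separate. The use of Ramsey's theorem to find such a pair follows Komlós (1990) and Bondaschi *et al* (2022). We give the full argument because our constants must be uniform over all response distributions.

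**Lemma 2.** *For each $\delta\in(0,1]$ there are $L\ge2$ and $c>0$ with the following property. If $D\le I_++1$, then any $L$ stimuli with $D_s\le D$ include two distinct ones, $s$ and $t$, such that for every $m$*

$$\int\min\big(dP_s^{\otimes m},\,dP_t^{\otimes m}\big)\ge c\,e^{-m(D+\delta)} .$$

*Proof.* In this proof, averages are taken under $P$. For a large $B$, let

$$g_s=\sqrt{f_s}\;\mathbf 1_{1/B\le f_s\le B},\qquad h_s=g_s\ln f_s ,$$

with $h_s=0$ where $g_s=0$. Jensen's inequality gives $\mathbb E\sqrt{f_s}\ge e^{-D_s/2}$, so $\mathbb Eg_s\ge e^{-D/2}-2B^{-1/2}$. Also $\mathbb Eg_s^2\le1$ and $\mathbb Eh_s^2\le\ln^2B$.

Fix $\eta>0$ and put $A_{st}=\mathbb E[h_sg_t-g_sh_t]$. Give each pair $s<t$ the first applicable of four colours:

1. $A_{st}>\eta$;
2. $A_{st}<-\eta$;
3. $\mathrm{Cov}(g_s,g_t)<-\eta$;
4. none of these.

A set whose pairs all have colour 3 has at most $1+1/\eta$ elements, because the variance of $\sum_s g_s$ is nonnegative.

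Consider a set whose pairs all have colour 1, or all have colour 2, and relabel it $1,\dots,v$ in order. Hilbert's inequality states that $|\sum_{s\ne t}a_sb_t/(t-s)|\le\pi|a||b|$ (Hardy *et al* 1952). Together with the antisymmetry of $A$, it gives

$$2\eta\,v(\ln v-1)\le\Big|\sum_{s\ne t}\frac{A_{st}}{t-s}\Big|\le2\pi v\ln B .$$

So $v$ is bounded in terms of $B$ and $\eta$. By Ramsey's theorem, a pair of colour 4 exists once $L$ is large enough.

For this pair, put $z=\mathbb E[g_sg_t]$. Choose $B$ large and $\eta$ small, depending only on $\delta$ and $I_+$, so that $z\ge e^{-D-\delta/3}$ and $\eta/(2z)\le\delta/3$. Under the law $g_sg_t\,dP/z$, the variable $\lambda=\ln(f_s/f_t)$ satisfies $|\lambda|\le2\ln B$, and its mean is at most $\eta/z$ in absolute value.

Use $\min(F,G)=\sqrt{FG}\,e^{-|\ln(F/G)|/2}$ and apply Jensen's inequality under the $m$-fold product of this law. The integral is at least

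$$z^m\exp\Big(-\frac{m\eta}{2z}-\sqrt m\,\ln B\Big).$$

Finally, $\sqrt m\ln B\le m\delta/3+3\ln^2B/(4\delta)$. ∎

*Proof of Theorem 3.* Take $\delta=\min(1,\varepsilon I_-/2)$ and $A=\{s:D_s\le I_1+\delta\}$. Markov's inequality gives $\Pr(S\in A)\ge\alpha$, where $\alpha=\delta/(I_++\delta)$. The mean of $D_s$ over $A$ is at most $I_1$. Since

$$H-I(N)\ge\alpha\,H(S\mid Y_1,\dots,Y_N,\ S\in A),$$

we may work with $S$ uniform on $A$.

Let $L$ be as in Lemma 2, and let $j$ be a large constant. For $p\ge e^j$, put $n=\lfloor(H-j)/I_1\rfloor$ and $m=N-n$. Let $Z$ be the first $n$ observations and $Z^*$ the other $m$.

Suppose first that the prior is uniform on $L$ stimuli of $A$. With probability $2/L$, the stimulus belongs to the pair supplied by Lemma 2. Binary entropy is at least $2\ln2$ times the minimum error probability. Therefore

$$H(S\mid Z^*)\ge\gamma,\qquad \gamma=c_1e^{-m(I_1+2\delta)},$$

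for a constant $c_1>0$.

If the prior is uniform on $L^d$ stimuli, label them by $d$ digits. The conditional entropy is at least the sum of the entropies of each digit given $Z^*$ and all other digits. It is thus at least $d\gamma$.

Conditional entropy is concave in the prior. A uniform prior on $M$ stimuli is a mixture of uniform priors on subsets of size $L^d$, with $d=\lfloor\ln M/\ln L\rfloor$. It therefore leaves an entropy of at least $(\ln M/\ln L-1)\gamma$.

We now account for the first $n$ neurons. They leave the entropy

$$h=H(S\mid Z)\ge\ln|A|-nI_1\ge j+\ln\alpha .$$

Let $r$ be the posterior given $Z$, and reveal $U=\lfloor-\ln r_S\rfloor$. This nonnegative integer has mean at most $h$, so its entropy is at most $1+\ln(1+h)$. Given $Z$ and $U$, the stimulus lies in a set of some size $M$, on which the probabilities differ by at most a factor $e$. For $j$ large enough,

$$\mathbb E\ln M\ge H(S\mid Z,U)\ge h-1-\ln(1+h)\ge2\ln L .$$

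The posterior given $Z$ and $U$ contains the uniform law on that set as a component of weight $1/e$. By concavity,

$$H(S\mid Z,U,Z^*)\ge\frac\gamma e\Big(\frac{\mathbb E\ln M}{\ln L}-1\Big)\ge\frac\gamma e .$$

Since $mI_1\le NI_1-H+j+I_+$ and $2\delta/I_1\le\varepsilon$, this proves (14). ∎

## 5. Populations that reach the bounds

We first show that the curve (3) can be reached for every $p$ and every $1<Q<p$. The construction is a random code, similar to the distributed code of Samengo and Treves (2001).

Let the response be a list that contains the true stimulus, and contains each other stimulus independently with probability $t$. After $N$ responses, the posterior is uniform on the intersection of the lists. Its size $M_N$ has the law of $1+\mathrm{Binomial}(p-1,t^N)$.

By continuity, we can choose $t$ so that $I_1=\ln Q$. Jensen's inequality and $\mathbb E[1/M_1]\le1/(pt)$ give $H-I_1=\mathbb E\ln M_1\ge\ln(pt)$. Hence $t\le1/Q$, and

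$$H-I(N)=\mathbb E\ln M_N\le\ln(1+pQ^{-N}).$$

Equivalently, for every $N$,

$$\min(NI_1,H)-I(N)\le\ln\big(1+e^{-|NI_1-H|}\big). \tag{15}$$

The order $Q^N/p$ in Theorem 2 and the exponent in Theorem 3 are therefore optimal.

To attain the constant in (6), let $q$ be a prime power and write $[j]=(q^j-1)/(q-1)$. Identify the stimuli with the $p=[d+1]$ points of the projective space of dimension $d\ge2$ over the field with $q$ elements. Let the response be a uniformly chosen hyperplane through the stimulus. Then $Q=p/[d]=q+1/[d]$. The hyperplanes form a symmetric design, so (4) is attained exactly.

If the observed hyperplanes have rank $j$, the posterior is uniform on $[d+1-j]$ points. The probability $\pi(N,j)$ of rank $j$ obeys

$$\pi(N+1,j)=\frac{[j]}{[d]}\,\pi(N,j)+\Big(1-\frac{[j-1]}{[d]}\Big)\pi(N,j-1).$$

This is the familiar $q$-analogue of the coupon collector's process (see Bertuzzo *et al* 2025). Replacing $[j]$ by $j$ and $[d]$ by $H/I_1$ turns it into the recurrence of Samengo (2001).

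Given rank $j$, exactly $[j]$ hyperplanes contain all the remaining points. For these, the ratio of the predictive probability to $P$ is $Q$. For all others it has a common value, which normalization fixes at $1-(Q-1)[j]/(p-[j])$. Using $j\le n$ and $\psi(u)\le(u-1)^2$, we find for $n\le d$

$$\delta_n\le\frac{[n]}p\left(\psi(Q)+\frac{(Q-1)^2[n]}{p-[n]}\right).$$

Now $\sum_{n<N}[n]\le Q^N/(q-1)^2$, and $Q\to q$ as $d\to\infty$. Hence

$$R(N)\le(1+o(1))\,\frac{Q\ln Q-Q+1}{(Q-1)^2}\,\frac{Q^N}p\qquad\text{as }Q^N/p\to0 .$$

This matches (6). For each prime power $q$, projective geometries are thus asymptotically the least redundant of all populations with the same $p$ and $I_1$, in the regime of Theorem 2(a).

Binary cells can come close. Take the stimuli to be strings of $d$ bits, and let each cell report the parity of a random nonempty subset of the bits. A new cell is redundant only if its parity is a linear combination of the earlier ones. So $\delta_n\le(2^n-1)\ln2/(p-1)$, and $R(N)\le2^N\ln2/(p-1)$. The prefactor $\ln2\approx0.69$ is within a factor 1.8 of the optimal value $2\ln2-1\approx0.39$.

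## 6. Consequences for the interpretation of recordings

Redundancy is unavoidable when neurons are sampled at random and the stimulus set is finite. The unavoidable amount, however, is far smaller than (2) suggests. For fixed $I_1$ and large $p$, the comparison is as follows.

| | Random overlap law (2) | Best possible population |
|---|---|---|
| Pairwise overlap $y$ | $I_1/\ln p$ | of order $1/p$ |
| $H-I(N)$ at $N\approx H/I_1$ | about $H/e$ | bounded above and below by positive constants |
| Saturation rate per neuron | about $I_1/\ln p$ | $(1+o(1))\,I_1$ |

For the experiment of Gawne and Richmond (1993), with $I_1=0.23$ bits and $p=32$, the random overlap value is $y=0.046$. The lower bound from (4) is about $0.003$, and the measured value was $0.2$.

A good fit to (2) therefore does not show that the redundancy is due to the ceiling alone. Independent neurons with the same $I_1$ and the same stimuli can do much better. Redundancy in excess of (15) reflects the tuning and noise of the cells, or correlations between their responses. In the other direction, a redundancy below (4) cannot be produced by any tuning. If it is not an estimation error, it shows that the responses are not conditionally independent or that the cells were not sampled independently.

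The sampling assumption matters. A selected group in which each cell reads a different bit of the stimulus has no redundancy at all. Our bounds concern the average over cells drawn with replacement, or from a pool large enough for repetitions to be negligible.

Some questions remain open. We have shown the constant in (6) to be attained only when $Q$ approaches a prime power. For fixed $N\ge3$, and near the knee, we have determined the order of the least redundancy but not its prefactor. Beyond the knee, we have determined only the exponent.

## References

Bertuzzo M, Ravagnani A and Yaakobi E 2025 arXiv:2507.20639

Bondaschi M, Guillén i Fàbregas A and Dalai M 2022 *IEEE Trans. Inf. Theory* **68** 1482–1495

Fisher R A 1940 *Ann. Eugenics* **10** 52–75

Gawne T J and Richmond B J 1993 *J. Neurosci.* **13** 2758–2771

Gross R, Grunbaum Y, Bertuzzo M, Yaakobi E and Ravagnani A 2026 arXiv:2610.07370

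Han T S and Verdú S 1993 *IEEE Trans. Inf. Theory* **39** 752–772

Hardy G H, Littlewood J E and Pólya G 1952 *Inequalities* 2nd edn (Cambridge: Cambridge University Press)

Haussler D and Opper M 1997 *Ann. Statist.* **25** 2451–2492

Kang K and Sompolinsky H 2001 *Phys. Rev. Lett.* **86** 4958–4961

Komlós J 1990 *Order* **7** 107–113

Kong X, Elishco O, Wang C and Duman T M 2026 arXiv:2610.02931

Land I, Huettinger S, Hoeher P A and Huber J B 2005 *IEEE Trans. Inf. Theory* **51** 612–619

Li Z, Tian Y, Leighton M P and Lynn C W 2026 arXiv:2610.22206

Polyanskiy Y and Wu Y 2017 in *Convexity and Concentration* (New York: Springer); arXiv:1508.06025

Rolls E T, Treves A and Tovee M J 1997 *Exp. Brain Res.* **114** 149–162

Samengo I 2001 *Network: Comput. Neural Syst.* **12** 21–31; arXiv:cond-mat/0202023

Samengo I and Treves A 2001 *Phys. Rev. E* **63** 011910

Shannon C E, Gallager R G and Berlekamp E R 1967 *Inf. Control* **10** 65–103 and 522–552

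Sutskover I, Shamai S and Ziv J 2005 *IEEE Trans. Inf. Theory* **51** 1313–1325

Welch L R 1974 *IEEE Trans. Inf. Theory* **20** 397–399

Yassaee M H 2019 arXiv:1902.07956
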